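# Energy Bounds for Interactive Computation over the Gaussian Channel with and without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compare the energy that two parties need for a computation over a pair of Gaussian links with the number of bits that they need over a noiseless link. No limit is placed on the number of channel uses. We show that, without feedback, every protocol of expected energy $\mathcal E$ can be simulated with $O(\mathcal E^2\log^2\mathcal E)$ bits. Earlier general bounds were either exponential in $\mathcal E$ or grew with the number of channel uses. It follows that the least energy needed to compute a function is polynomially equivalent to its randomized communication complexity. The bound survives noiseless feedback on one link together with noisy feedback on the other. It does not survive noiseless feedback on both, which for some tasks lowers the energy from $2^{\Omega(k)}$ to $O(k)$. The results carry over to the variable-noise binary channel of Braverman and Mao, and show that their equivalence between energy and external information fails without feedback.

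## 1 Introduction

This paper concerns the energy cost of two-party computation over Gaussian links of unlimited bandwidth. For sending a long message the cost is well understood: it is proportional to the number of bits, and feedback does not change the constant [1]. For interactive tasks, Schulman's coding theorem [2] shows that energy proportional to the communication complexity suffices. We ask whether much less can suffice. The parties might, for example, exchange an enormous number of faint analog signals, none of which can be decoded.

A converse requires simulating a noisy protocol with few noiseless bits. This simulation problem was posed by Braverman and Mao [3], who solved it for the binary symmetric channel with a fixed crossover probability. They also let the sender choose the noise level of each symbol and pay for it in energy, and proved that, *with noiseless feedback*, energy is then equivalent to external information cost. Ganor, Kol, and Raz [4], analyzing a task proposed by Braverman [5], showed that external information can be exponentially smaller than communication. With noiseless feedback, therefore, no subexponential simulation exists. These results leave the channel without feedback undecided.

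Energy bounds the information $I$ that a protocol reveals, so the known simulations come from protocol compression. A binary protocol of length $n$ can be compressed to $2^{O(I)}$ bits [6], to $I\,\mathrm{polylog}\,n$ bits [7], to $\mathrm{poly}(I)\log\log n$ bits [8], and, by recent work of Gao, Yao, and Zhou [9], to $O(1+I\log(2+n/(1+I)))$ bits. Polynomial bounds that are free of $n$ are known when the two inputs are independent [10], [11]. An energy constraint does not restrict $n$, so for general inputs only the exponential bound applies. By [4], no argument based on information cost alone can improve on it.

We prove that $O(\mathcal E^2\log^2\mathcal E)$ bits suffice, for every pair of inputs and every $n$, provided that at least one of the two links lacks noiseless feedback. Analog signaling thus saves at most a nearly quadratic amount over digital signaling, whereas noiseless feedback on both links can save an exponential amount. We do not determine whether the quadratic bound can be lowered to a linear one.

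The difficulty is that neither party knows when the other spends energy, and naming a round costs $\log n$ bits. However, if Bob does not see the noise on his link, then Alice's behavior is a smooth function of his signal, and its total sensitivity over all rounds is $e^{O(\mathcal E)}$. A round in which his signal matters can therefore be named by a hash of $O(\mathcal E)$ bits. Between consecutive named rounds Bob has little influence on Alice, however much energy he spends, and that whole stretch can be simulated by rejection sampling.

## 2 The Problem Statement and Main Results

Alice and Bob hold inputs from finite sets. They have unlimited private coins, public coins, and computing power. In round $t\in\{1,\ldots,n\}$ Alice sends a real number $X_t$, and then Bob sends a real number $U_t$. Bob receives $Y_t$ and Alice receives $Z_t$, where

$$Y_t=X_t+N_t,\qquad Z_t=U_t+V_t. \tag{1}$$

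The noise samples are independent standard Gaussians, independent of the coins. We write $Y^t$ for $(Y_1,\ldots,Y_t)$ and $\mathbf Y$ for $Y^n$.

We always grant Alice noiseless feedback, which only strengthens the converse. Bob's feedback is $\tilde Z_t=Z_t+D_t$, where the $D_t\sim\mathcal N(0,\sigma^2)$ are further independent noise samples. Suppressing each party's input and coins, the encoders are Borel functions of the form

$$X_t=f_t\big(Y^{t-1},Z^{t-1}\big),\qquad U_t=u_t\big(Y^t,\tilde Z^{t-1}\big). \tag{2}$$

The case $\sigma=0$ is noiseless feedback on both links. By $\sigma=\infty$ we mean that Bob has no feedback. A protocol *without feedback* has $\sigma=\infty$, and in it Alice makes no use of $\mathbf Y$. The protocol has *expected energy* at most $\mathcal E$ if, for every pair of inputs,

$$\mathsf E\big[\|\mathbf X\|^2+\|\mathbf U\|^2\big]\le\mathcal E. \tag{3}$$

We assume throughout that $\mathcal E\ge2$. Logarithms are natural unless a base is shown, and $c$ denotes a positive absolute constant whose value may change from line to line.

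A party's *view* consists of its input, its coins, and all its observations. Its output is a function of its view. An *$\epsilon$-simulation* is a public-coin protocol over a noiseless binary link at whose end each party holds a view. For every pair of inputs, the joint law of the two views must be within $\epsilon$ in total variation of their law in the Gaussian protocol.

**Simulation:** Let $0<\sigma\le\infty$ and $0<\epsilon<1$, and put $\mathcal E'=(1+\sigma^{-2})\mathcal E$. We prove in Sections 4–6 that every protocol satisfying (3), of any length, has an $\epsilon$-simulation that never uses more than

$$c\,\epsilon^{-4}\,\mathcal E'^{\,2}\log^2\mathcal E'\quad\text{bits}. \tag{4}$$

**Energy and Communication:** A *task* $\mathcal T$ specifies the acceptable pairs of outputs for each admissible pair of inputs. Let $C(\mathcal T)$ be its public-coin communication complexity with worst-case error $1/3$. Let $\mathcal E_\sigma(\mathcal T)$ be the infimum of those $\mathcal E\ge2$ for which some protocol satisfying (3) has worst-case error at most $1/4$. Define $\mathcal E_{\rm NoFB}(\mathcal T)$ in the same way for protocols without feedback. Section 6 shows that, for every task and every $0<\sigma\le\infty$,

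$$\mathcal E_{\rm NoFB}(\mathcal T)\ \ge\ \mathcal E_\sigma(\mathcal T)\ \ge\ \frac{c}{1+\sigma^{-2}}\cdot\frac{\sqrt{C(\mathcal T)}}{\log\big(2+C(\mathcal T)\big)}. \tag{5}$$

When the task is to compute a function, possibly a partial one, [2] gives

$$\mathcal E_{\rm NoFB}(\mathcal T)\le c\,\big(1+C(\mathcal T)\big). \tag{6}$$

**The Value of Noiseless Feedback:** Section 7 shows that the tasks $\mathcal T_k$ of [4] satisfy, for all large $k$ and all $0<\sigma\le\infty$,

$$\mathcal E_0(\mathcal T_k)=O(k),\qquad \mathcal E_\sigma(\mathcal T_k)\ge\frac{c}{1+\sigma^{-2}}\cdot\frac{2^{k/2}}{k}. \tag{7}$$

**The Variable-Noise Binary Channel:** In the model of [3], the sender of each bit chooses a crossover probability $p\le1/2$, which the receiver is not told, and pays $(1-2p)^2$. Section 6 shows that, without feedback, a protocol of expected cost at most $\mathcal E$ has an $\epsilon$-simulation with

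$$O_\epsilon\big(\mathcal E^2\log^4\mathcal E\big)\quad\text{bits}. \tag{8}$$

On this channel $\mathcal T_k$ therefore costs $\Omega(2^{k/2}/k^2)$, although its external information complexity is $O(k)$.

## 3 Some Preliminaries

Until Section 6 we take $\sigma=\infty$ and impose an almost-sure energy constraint. We fix the inputs and coins of the Gaussian protocol, but it is convenient to let Alice's encoder depend on one additional random variable.

A *system* of length $n$ consists of a random vector $W$, independent of the noise, and encoders

$$X_t=f_t\big(W,Y^{t-1},Z^{t-1}\big),\qquad U_t=u_t\big(Y^t\big), \tag{9}$$

which for all values of their arguments satisfy

$$\sum_{t=1}^n f_t^2\le\mathcal E,\qquad\sum_{t=1}^n u_t^2\le\mathcal E. \tag{10}$$

Alice knows the functions $f_t$ and the law of $W$. Bob knows the functions $u_t$. We write $\mathbf u(\mathbf y)$ for the vector with components $u_t(y^t)$. The standard Gaussian measure on $\mathbb R^n$ is denoted by $\gamma$, and the density of $\mathcal N(0,v)$ by $\varphi_v$.

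For a parameter $0<\eta<1$ we split the noise on Bob's link:

$$V_t=\eta G_t+\sqrt{1-\eta^2}\,G'_t,\qquad R_t\triangleq U_t+\eta G_t. \tag{11}$$

Here the $G_t$ and $G'_t$ are independent standard Gaussians. The simulation will make $\mathbf Y$ and $\mathbf R$ known to both parties. Given $W=w$, the density of $(Y^\tau,R^\tau,Z^\tau)$ is

$$\prod_{t=1}^{\tau}\varphi_1\big(y_t-f_t(w,y^{t-1},z^{t-1})\big)\;\varphi_{\eta^2}\big(r_t-u_t(y^t)\big)\;\varphi_{1-\eta^2}(z_t-r_t). \tag{12}$$

**Lemma 1.** *Alice can compute the conditional law of $(W,Z^\tau)$ given $(Y^\tau,R^\tau)=(y^\tau,r^\tau)$. Under this conditioning the remaining rounds form a system of length $n-\tau$, which we call the continuation.*

*Proof.* The middle factors of (12) involve neither $w$ nor $z^\tau$, so they cancel in Bayes' rule. Alice knows the other factors. The later noise samples are independent of $(W,Y^\tau,R^\tau,Z^\tau)$. The remaining rounds therefore have the form (9), with $(W,Z^\tau)$ in the role of $W$, and they inherit (10). □

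**Lemma 2.** *In every system, $I(\mathbf G;\mathbf Y)\le\eta^2\mathcal E/2$.*

*Proof.* Given $(W,\mathbf V)$, each $X_t$ is a function of $Y^{t-1}$. The chain rule for relative entropy gives

$$I(\mathbf V;\mathbf Y)\le\mathsf E\,D\big(P_{\mathbf Y|W,\mathbf V}\,\big\|\,\gamma\big)=\tfrac12\mathsf E\|\mathbf X\|^2\le\mathcal E/2 .$$

We have $\mathbf G=\eta\mathbf V+\sqrt{1-\eta^2}\,\mathbf V^\perp$, where $\mathbf V^\perp=\sqrt{1-\eta^2}\,\mathbf G-\eta\mathbf G'$ has law $\gamma$ and is independent of $(\mathbf V,\mathbf Y)$.

We use a standard consequence of Gross's logarithmic Sobolev inequality [12], [13, Sec. 5.2]: if $\mathbf A$ has law $\mu$ and $\mathbf B\sim\gamma$ is independent of it, then the law $\mu'$ of $\eta\mathbf A+\sqrt{1-\eta^2}\,\mathbf B$ satisfies $D(\mu'\|\gamma)\le\eta^2D(\mu\|\gamma)$. Applying this conditionally on $\mathbf Y$ and averaging yields $I(\mathbf G;\mathbf Y)\le\eta^2I(\mathbf V;\mathbf Y)$. □

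The next lemma is a weak form of the one-way simulation theorem of [14].

**Lemma 3.** *Suppose that both parties know a law $\nu$, and that one of them knows a law $\mu$ whose density $\ell=\mathrm d\mu/\mathrm d\nu$ satisfies $\int\ell^2\,\mathrm d\nu\le e^{b}$. One message of expected length at most $c(1+b)$ gives both parties the same sample of law $\mu$.*

*Proof.* Let $\mathcal L_0=\{\ell\le1\}$ and $\mathcal L_j=\{2^{j-1}<\ell\le2^j\}$ for $j\ge1$. The sender draws $J=j$ with probability $p_j=\mu(\mathcal L_j)$. It then scans public independent samples from $\nu$, accepting a sample $\omega$ with probability $2^{-J}\ell(\omega)\,\mathrm I\{\omega\in\mathcal L_J\}$. It sends the first accepted index $K$ in a prefix code of length at most $2\log_2K+1$.

Given $J=j$, the accepted sample has law $\mu(\cdot\,|\mathcal L_j)$, and $K$ has mean $2^j/p_j$. The sample thus has law $\mu$, and

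$$\mathsf E\log_2K\le\mathsf EJ+\sum_jp_j\log_2\frac1{p_j}\le2\,\mathsf EJ+1,$$

where the last step compares $(p_j)$ with the distribution $(2^{-j-1})$. By Jensen's inequality,

$$\mathsf EJ\le1+\int\log_2(1+\ell)\,\mathrm d\mu\le1+\log_2(1+e^b).\qquad\square$$

## 4 A Building Block

The building block simulates an initial stretch of a system. Compression by rejection sampling of successive stretches goes back to [7]. Our concern is to end the stretch at a round that can be named at a cost independent of $n$.

Fix $0<\epsilon\le1/4$ and set

$$q=2\log\frac{\mathcal E}{\epsilon},\quad\delta=e^{-q},\quad\lambda=2q^2,\quad\kappa=\frac{\mathcal E^2e^{2\mathcal E}}{\delta^2},\quad\eta^2=\frac{\epsilon}{\mathcal E}. \tag{13}$$

Since $q\ge1$, we have $\lambda\ge q(q+1)$.

### 4.1 Alice's Sensitivity

With $x_t=f_t(W,y^{t-1},z^{t-1})$, define

$$a(\mathbf y,\mathbf z)=\mathsf E_W\exp\Big(\langle\mathbf x,\mathbf y\rangle-\tfrac12\|\mathbf x\|^2\Big),\qquad\pi(\mathbf y|\mathbf v)=\int a(\mathbf y,\mathbf v+\mathbf z)\,\gamma(\mathrm d\mathbf z). \tag{14}$$

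Alice knows both functions. If Bob uses any encoders $\tilde u_t(y^t)$, then the chain rule shows that $\mathbf Y$ has density $\pi(\mathbf y|\tilde{\mathbf u}(\mathbf y))$ with respect to $\gamma$. This relies on Bob's signal being determined by $\mathbf y$, and it fails when he has noiseless feedback.

For fixed $W$ and $\mathbf z$, integrating over $y_n,\ldots,y_1$ in turn gives $\int\exp(2\langle\mathbf x,\mathbf y\rangle-2\|\mathbf x\|^2)\,\gamma(\mathrm d\mathbf y)=1$. By (10) and Jensen's inequality,

$$\int a(\mathbf y,\mathbf z)^2\,\gamma(\mathrm d\mathbf y)\le e^{\mathcal E},\qquad\int\pi(\mathbf y|\mathbf 0)^2\,\gamma(\mathrm d\mathbf y)\le e^{\mathcal E}. \tag{15}$$

**Lemma 4.** *Alice can compute nonnegative functions $s_1,\ldots,s_n$ such that*

$$\Big|\frac{\partial}{\partial v_t}\pi(\mathbf y|\mathbf v)\Big|\le e^{\mathcal E}s_t(\mathbf y)\quad\text{whenever }\|\mathbf v\|^2\le\mathcal E, \tag{16}$$

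$$\sum_{t=1}^n\int s_t^2\,\mathrm d\gamma\le2e^{\mathcal E}. \tag{17}$$

*Proof.* Let $\mathbf A$ and $\mathbf B$ be independent $\mathcal N(\mathbf 0,\frac12\mathsf I)$ vectors. Put

$$\tilde a(\mathbf y,\mathbf z)=\mathsf E\,a(\mathbf y,\mathbf z+\mathbf B),\qquad s_t(\mathbf y)^2=\mathsf E\big[(\partial_t\tilde a(\mathbf y,\mathbf A))^2\big],$$

where $\partial_t$ is the derivative in $z_t$. Because $a(\mathbf y,\cdot)$ is bounded by $e^{\|\mathbf y\|^2/2}$, the function $\tilde a(\mathbf y,\cdot)$ is smooth with bounded derivatives, and

$$\partial_t\tilde a(\mathbf y,\mathbf z)=2\,\mathsf E\big[a(\mathbf y,\mathbf z+\mathbf B)B_t\big].$$

The variables $\sqrt2B_t$ are orthonormal, so Bessel's inequality gives

$$\sum_t\big(\partial_t\tilde a(\mathbf y,\mathbf z)\big)^2\le2\,\mathsf E\big[a(\mathbf y,\mathbf z+\mathbf B)^2\big].$$

Averaging over $\mathbf z=\mathbf A$ and $\mathbf y\sim\gamma$ and using (15) proves (17).

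Next, $\pi(\mathbf y|\mathbf v)=\mathsf E\,\tilde a(\mathbf y,\mathbf v+\mathbf A)$. Differentiating and then shifting the Gaussian measure gives

$$\frac{\partial}{\partial v_t}\pi(\mathbf y|\mathbf v)=\mathsf E\Big[\partial_t\tilde a(\mathbf y,\mathbf A)\,e^{2\langle\mathbf v,\mathbf A\rangle-\|\mathbf v\|^2}\Big].$$

The exponential has second moment $e^{2\|\mathbf v\|^2}$, so (16) follows from the Cauchy–Schwarz inequality. □

We need a version of the sensitivity that does not look into the future. Define

$$w_t(y^t)=\int s_t(\mathbf y)^2\prod_{i>t}\varphi_1(y_i)\,\mathrm dy_i. \tag{18}$$

### 4.2 The End of the Stretch

Let $\theta_1,\ldots,\theta_n$ be independent, uniform on $(0,1)$, and independent of the system. Given $\mathbf Y$, Alice and Bob mark the rounds

$$\mathcal A=\big\{t:\theta_t\le\lambda\kappa\,w_t(Y^t)\big\},\qquad\mathcal B=\big\{t:\theta_t\le\lambda\,u_t(Y^t)^2\big\}. \tag{19}$$

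Let $T$ be the least element of $\mathcal A\cap\mathcal B$, or $n$ if there is none. The event $\{T=t\}$ is determined by $(Y^t,\theta^t)$. We call $(T,Y^T,R^T)$ the *record* and denote its law by $\mathsf P$. Bob's energy in the stretch is

$$\Gamma=\sum_{t\le T}u_t(Y^t)^2,$$

which is a function of the record with values in $[0,\mathcal E]$.

The event $\{T\ge t\}$ is determined by $(\mathbf Y,\theta^{t-1})$, of which $\theta_t$ is independent. Hence, whatever the law of $\mathbf Y$,

$$\mathsf E\big|\mathcal B\cap\{1,\ldots,T\}\big|\le\lambda\,\mathsf E\,\Gamma. \tag{20}$$

### 4.3 A Reference Law

We compare the system with one in which Alice receives pure noise. Replacing the output of a noisy return link by an independently generated sequence is a device used in [15] to bound error exponents. We make the comparison in three steps.

Define the part of Bob's signal to which Alice is sensitive by

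$$\bar u_t(y^t)=u_t(y^t)\;\mathrm I\big\{u_t(y^t)^2\le\kappa\,w_t(y^t)\big\}. \tag{21}$$

For $\tilde{\mathbf u}$ equal to $\mathbf u$, $\bar{\mathbf u}$, or $\mathbf 0$, consider the following experiment. Draw $\mathbf Y$ with $\gamma$-density $\pi(\mathbf y|\tilde{\mathbf u}(\mathbf y))$. Draw $\mathbf G\sim\gamma$ and $\boldsymbol\theta$ independently of $\mathbf Y$ and of each other. Compute $T$ from (19) and set $\mathbf R=\mathbf u(\mathbf Y)+\eta\mathbf G$, using the *original* $\mathbf u$ in both. Denote the three resulting laws of the record by $\mathsf P_1$, $\mathsf P_2$, and $\mathsf Q$, in that order.

**Lemma 5.** *Alice can compute $\mathrm d\mathsf P/\mathrm d\mathsf Q$ from the record.*

*Proof.* By (12), the density of $(Y^t,R^t)$ in the system is

$$\alpha_t(y^t,r^t)\prod_{i\le t}\varphi_{\eta^2}\big(r_i-u_i(y^i)\big),$$

where $\alpha_t$ is obtained by integrating the first and third factors over $z^t$ and $w$. In the experiment defining $\mathsf Q$, the density is the same with $\alpha_t$ replaced by the density $\beta_t(y^t)>0$ of the first $t$ coordinates under $\pi(\cdot|\mathbf 0)\gamma$. The conditional probability of $\{T=t\}$ is the same function of $y^t$ in both cases. The ratio is therefore $\alpha_T/\beta_T$, and Alice knows $\alpha_t$ and $\beta_t$. □

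### 4.4 Comparing the Laws

**Lemma 6.** *The total variation distance between $\mathsf P_1$ and $\mathsf P_2$ is at most $\delta$.*

*Proof.* It suffices to compare the two laws of $\mathbf Y$. The segment from $\bar{\mathbf u}(\mathbf y)$ to $\mathbf u(\mathbf y)$ lies in the ball of radius $\sqrt{\mathcal E}$. Therefore

$$\begin{aligned}
\int\big|\pi(\mathbf y|\mathbf u(\mathbf y))-\pi(\mathbf y|\bar{\mathbf u}(\mathbf y))\big|\,\gamma(\mathrm d\mathbf y)
&\le e^{\mathcal E}\sum_t\int|u_t-\bar u_t|\,s_t\,\mathrm d\gamma\\
&\le e^{\mathcal E}\sum_t\int|u_t-\bar u_t|\sqrt{w_t}\,\mathrm d\gamma\\
&\le\frac{e^{\mathcal E}}{\sqrt\kappa}\int\sum_tu_t^2\,\mathrm d\gamma\ \le\ \delta .
\end{aligned}$$

The first inequality follows from (16). The second holds because $u_t-\bar u_t$ depends only on $y^t$, so that we may integrate over the later coordinates and use Jensen's inequality. The third holds because $\sqrt{w_t}<|u_t|/\sqrt\kappa$ wherever $u_t\ne\bar u_t$. The last follows from (10) and (13). □

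**Lemma 7.** *For every Borel set $\mathcal S$ of records,*

$$\mathsf P_2(\mathcal S)\le e\,\mathsf Q(\mathcal S)+2\delta,\qquad\mathsf Q(\mathcal S)\le e\,\mathsf P_2(\mathcal S)+2\delta .$$

*Proof.* Generate $\mathbf Y$ by running Alice's encoder against $\bar{\mathbf u}$ in the first case and against a silent Bob in the second. Let $\mathbf Z$ be what she receives, and put

$$\Lambda_t=\exp\sum_{i\le t}\Big(\bar u_iZ_i-\tfrac12\bar u_i^2\Big),\qquad\Lambda_0=1 .$$

The likelihood ratio of $(T,W,\theta^T,G^T,Y^T,Z^{T-1})$ between the first experiment and the second is $\Lambda_{T-1}$. This tuple determines the record. All expectations below refer to the silent experiment.

Let $\mathcal F_t$ be generated by $(W,\theta^{t-1},Y^t,Z^{t-1})$. On $\{T\ge t\}$, the probability of $\{T=t\}$ given $\mathcal F_t$ is

$$p_t=\min\{1,\ \lambda u_t^2,\ \lambda\kappa w_t\}\quad(t<n),\qquad p_n=1 .$$

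If $p_t<1$, then $\lambda\bar u_t^2\le p_t$ by (21). For $0\le p\le1$ we have $1-p\le(1-p/2)^2$ and $e^{p/2}\le(1-p/2)^{-1}$. Hence, in all cases,

$$(1-p_t)\,e^{\lambda\bar u_t^2/2}\le1-p_t/2. \tag{22}$$

Let $b$ be $q+1$ or $-q$, so that $b(b-1)=q(q+1)\le\lambda$. Given $\mathcal F_t$, the variables $\theta_t$ and $Z_t$ are independent, and $(\Lambda_t/\Lambda_{t-1})^b$ has mean $e^{b(b-1)\bar u_t^2/2}$. By (22),

$$\mathsf E\big[\Lambda_t^b\,\mathrm I\{T>t\}\big]\le\mathsf E\big[\Lambda_{t-1}^b\,\mathrm I\{T>t-1\}\big]-\tfrac12\,\mathsf E\big[\Lambda_{t-1}^b\,\mathrm I\{T=t\}\big].$$

Summing over $t$ gives $\mathsf E\,\Lambda_{T-1}^b\le2$.

In the first experiment the event $\{\Lambda_{T-1}>e\}$ thus has probability at most $e^{-q}\,\mathsf E\Lambda_{T-1}^{q+1}\le2\delta$. In the silent experiment the event $\{\Lambda_{T-1}<1/e\}$ has probability at most $e^{-q}\,\mathsf E\Lambda_{T-1}^{-q}\le2\delta$. Splitting $\mathcal S$ according to these events gives the two inequalities. □

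**Lemma 8.** *Let $d=D(\mathsf P\|\mathsf P_1)$ and $\Delta=6(\delta+d)$. For every Borel set $\mathcal S$ of records,*

$$\mathsf P(\mathcal S)\le6\,\mathsf Q(\mathcal S)+\Delta,\qquad\mathsf Q(\mathcal S)\le6\,\mathsf P(\mathcal S)+\Delta. \tag{23}$$

*Proof.* The squared Hellinger distance $\int(\sqrt{\mathrm d\mathsf P}-\sqrt{\mathrm d\mathsf P_1})^2$ is at most $d$. By the triangle inequality in $L^2$, we get $|\sqrt{\mathsf P(\mathcal S)}-\sqrt{\mathsf P_1(\mathcal S)}|\le\sqrt d$. Each of these two probabilities is therefore at most twice the other plus $2d$. Lemmas 6 and 7 now give

$$\mathsf P(\mathcal S)\le2e\,\mathsf Q(\mathcal S)+6\delta+2d,\qquad\mathsf Q(\mathcal S)\le2e\,\mathsf P(\mathcal S)+(e+2)\delta+2ed .$$

Both imply (23), because $2e<6$. □

### 4.5 The Block and its Performance

Put

$$L=\frac{2\lambda\kappa e^{2\mathcal E}}{\delta^2},\qquad m=\Big\lceil\log_2\frac{\lambda\mathcal EL}{\delta}\Big\rceil\le c\,(\mathcal E+q). \tag{24}$$

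**The Scheme:** The parties repeat the following trial, with fresh coins, until Alice accepts. Step 2 identifies a commonly marked item by hashing, in the manner of [16].

1. Alice uses Lemma 3, with $\nu=\gamma$, to share a sample $\mathbf Y$ of density $\pi(\cdot|\mathbf 0)$.
2. The public coins supply $\boldsymbol\theta$ and a uniformly random function $h:\{1,\ldots,n\}\to\{0,1\}^m$. Bob sends $h(t)$ for the elements $t$ of $\mathcal B$ in increasing order. After each, Alice reports whether some element of $\mathcal A$ has this hash. At the first match, each party takes its own matching round as $T$. If Bob runs out of elements, he signals this and both set $T=n$.
3. Bob uses Lemma 3, with $\nu=\mathcal N(\mathbf 0,\eta^2\mathsf I_T)$, to share a Gaussian vector $R^T$ with means $u_t(Y^t)$ and covariance $\eta^2\mathsf I_T$.
4. Alice accepts the record with probability $\min\{1,\frac16\,\mathrm d\mathsf P/\mathrm d\mathsf Q\}$, which she can compute by Lemma 5. She announces her decision and whether $T=n$.

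The block outputs the accepted record. The coordinates of $\mathbf Y$ beyond $T$ are discarded.

**Analysis:** A *collision* occurs in a trial if $h(t)=h(t')$ for some $t\in\mathcal B$ and $t'\in\mathcal A$ with $t\ne t'$. In the *idealized block*, Step 2 compares the rounds themselves, but is charged only for their hashes. When run on the same coins, the actual and idealized blocks coincide unless a collision occurs.

**Lemma 9.** *If $\Delta\le1/2$, then the idealized block has the following properties.*

*(a) The law of its output is within $\Delta$ of $\mathsf P$ in total variation.*

*(b) It contains a collision with probability at most $24\delta$.*

*(c) Its expected number of bits is at most*

$$c\Big(\mathcal E+\big(\lambda m+\eta^{-2}\big)\big(\mathsf E_{\mathsf P}\Gamma+\Delta\mathcal E\big)\Big). \tag{25}$$

*Proof.* Each trial produces a record of law $\mathsf Q$. The accepted record has law proportional to the measure $\min\{\mathsf P,6\mathsf Q\}$, whose mass is at least $1-\Delta$ by the first inequality in (23). This proves (a). It also shows that a trial is accepted with probability at least $1/12$. By Wald's identity, the expected number of bits, and of trials with a collision, is at most 12 times its value for one trial.

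If $\mathbf Y$ had law $\gamma$, then (17)–(19) would give $\mathsf E|\mathcal A|\le2\lambda\kappa e^{\mathcal E}$. Under the law used in Step 1, Markov's inequality, the Cauchy–Schwarz inequality, and (15) therefore give

$$\Pr\big[|\mathcal A|>L\big]\le e^{\mathcal E/2}\big(2\lambda\kappa e^{\mathcal E}/L\big)^{1/2}=\delta .$$

Also $\mathsf E|\mathcal B|\le\lambda\mathcal E$. One trial thus has a collision with probability at most $\delta+\lambda\mathcal EL2^{-m}\le2\delta$, which proves (b).

It remains to count the expected bits in a trial. Step 1 costs at most $c\mathcal E$ by (15). Step 2 costs at most $1+(m+2)\lambda\,\mathsf E_{\mathsf Q}\Gamma$ by (20). In Step 3 the density has second moment $e^{\Gamma/\eta^2}$, so the cost is at most $c(1+\eta^{-2}\mathsf E_{\mathsf Q}\Gamma)$. Step 4 costs two bits. Finally, applying the second inequality in (23) to the sets $\{\Gamma>x\}$ and integrating over $0\le x\le\mathcal E$ gives

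$$\mathsf E_{\mathsf Q}\Gamma\le6\,\mathsf E_{\mathsf P}\Gamma+\Delta\mathcal E .$$

This proves (c). □

## 5 Simulation under an Almost-Sure Energy Constraint

### 5.1 The Scheme

The parties maintain a *state* $(y^\tau,r^\tau)$, which is initially empty. While $\tau<n$, they apply the building block to the continuation and append the resulting record to the state. The parameters (13) and (24) remain fixed, and Alice recomputes her sensitivities for each continuation.

When $\tau=n$, both parties know $\mathbf Y$ and $\mathbf R$. Alice then privately draws $\mathbf Z$ from the conditional law in Lemma 1, which completes the two views.

The protocol is halted if it is about to exceed a bit budget specified below. All messages are self-delimiting, so the transcript determines who speaks next even after a collision.

### 5.2 Analysis

We first consider the *exact chain* of states $S_0,S_1,\ldots,S_M$. In it, each record is drawn from the law $\mathsf P$ of the current continuation, and $M\le n$ is the number of stretches. For $j<M$, let $d_j$, $\Delta_j$, and $\bar\Gamma_j$ be the values of $d$, $\Delta$, and $\mathsf E_{\mathsf P}\Gamma$ for the continuation at $S_j$.

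The event $\{T=t\}$ depends only on $Y^t$ and on the independent variables $\theta^t$. Conditioning on a record therefore leaves exactly the continuation of Lemma 1. By induction on $n$, the final state $S_M$ has the law of $(\mathbf Y,\mathbf R)$ in the original system.

**Lemma 10.** *The exact chain satisfies*

$$\mathsf E\sum_{j<M}\bar\Gamma_j\le\mathcal E,\qquad\mathsf EM\le1+\lambda\mathcal E,\qquad\mathsf E\sum_{j<M}d_j\le\frac\epsilon2. \tag{26}$$

*Proof.* The stretches partition the rounds, so the first expectation equals $\mathsf E\|\mathbf U\|^2$. Every stretch but the last ends at one of Bob's marks, so the second bound follows from the first and (20).

For the third, let $I(S)$ be the value of $I(\mathbf G;\mathbf Y)$ in the continuation at $S$, with $I(S)=0$ at a final state. The experiment defining $\mathsf P_1$ gives $\mathbf Y$ and $\mathbf G$ their true marginals and makes them independent. It generates $T$ from $\mathbf Y$ by the same rule as the true experiment. Thus $I(S_j)$ is the relative entropy between the laws of $(T,\mathbf Y,\mathbf G)$ in these two experiments.

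Apply the chain rule, revealing $(T,Y^T,G^T)$ first. This triple is in one-to-one correspondence with the record, so it contributes $d_j$. Given the triple, the remaining coordinates of $(\mathbf Y,\mathbf G)$ follow the next continuation in the true experiment. In the other experiment, those of $\mathbf Y$ are independent of those of $\mathbf G$. Relative entropy with respect to any product law is at least the mutual information. Hence

$$I(S_j)\ge d_j+\mathsf E\big[I(S_{j+1})\,\big|\,S_j\big].$$

Summing and using Lemma 2 gives $\mathsf E\sum_{j<M}d_j\le I(S_0)\le\eta^2\mathcal E/2=\epsilon/2$. □

Put $x=\mathcal E/\epsilon$. Since $x^{-1}\log^2x\le4/e^2$, it follows from (13) and (26) that

$$\delta\,\mathsf EM\le x^{-2}+8\epsilon\,\frac{\log^2x}{x}\le5\epsilon,\qquad\mathsf E\sum_{j<M}\Delta_j\le33\epsilon. \tag{27}$$

We now couple the simulation, without its budget, to the exact chain. Suppose that both are at $S_j$ and that no failure has been declared. If $\Delta_j>1/2$, declare a failure. Otherwise run the idealized block and couple its output maximally with the next record of the exact chain. Declare a failure if the two records differ or if a collision occurs. After a failure the exact chain continues on its own. Failures are only a device of the analysis, and the parties need not detect them.

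By Lemma 9, the conditional probability of a failure at step $j$ is at most $2\Delta_j+24\delta$. By (27), the probability of any failure is at most $186\epsilon$. If there is none, then the actual simulation reaches $S_M$ and communicates exactly as much as the idealized blocks.

By (25)–(27), the expected total cost of the idealized blocks that are run in this coupling is at most

$$c\Big((1+\lambda\mathcal E)\,\mathcal E+\big(\lambda m+\eta^{-2}\big)\mathcal E\Big).$$

We have $\lambda\le c(\log^2\mathcal E+1/\epsilon)$ and $\lambda q\le c\,\mathcal E/\epsilon$. By (24), the cost is therefore at most

$$B\triangleq c\,\mathcal E^2\Big(\log^2\mathcal E+\frac1\epsilon\Big).$$

We set the budget to $B/\epsilon$. By Markov's inequality this adds at most $\epsilon$ to the probability of disagreeing with the exact chain. Alice's final draw of $\mathbf Z$ uses the true conditional law and adds no error.

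These bounds are uniform in the inputs and coins that we fixed, so we may average over the coins. After rescaling $\epsilon$, we conclude that every protocol with $\sigma=\infty$ that satisfies (10) has, for every $0<\epsilon<1$, an $\epsilon$-simulation with at most

$$\frac c\epsilon\,\mathcal E^2\Big(\log^2\mathcal E+\frac1\epsilon\Big)\quad\text{bits}. \tag{28}$$

## 6 Inachievability under an Expected Energy Constraint

### 6.1 A Proof of (4)

First let $\sigma=\infty$. Have each party fall silent for good as soon as its next symbol would take its energy above $2\mathcal E/\epsilon$. By (3) and Markov's inequality, this alters the run with probability at most $\epsilon/2$. Now apply (28) with energy $2\mathcal E/\epsilon$ and accuracy $\epsilon/2$. Since $\log^2(2\mathcal E/\epsilon)\le c(\log^2\mathcal E+1/\epsilon)$, this gives (4).

Next let $0<\sigma<\infty$. Put $\tilde D_t=V_t+D_t$ and $\rho^2=\sigma^2/(1+\sigma^2)$. Then

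$$V_t=\frac{\tilde D_t}{1+\sigma^2}+\rho V'_t,$$

where $V'_t$ is a standard Gaussian independent of $\tilde D_t$.

We construct a protocol with $\sigma=\infty$ in which the $\tilde D_t$ are drawn from the public coins. Bob sends $U_t/\rho$ and treats $U_t+\tilde D_t$ as his feedback. Alice multiplies her received symbol by $\rho$, adds $\tilde D_t/(1+\sigma^2)$, and treats the result as $Z_t$. The reconstructed views have exactly the original joint law, and the expected energy is at most $\mathcal E/\rho^2=\mathcal E'$. The previous case now gives (4).

### 6.2 A Proof of (5)

The first inequality in (5) holds because feedback can be ignored. For the second, take a protocol with error at most $1/4$ and apply (4) with $\epsilon=1/12$. This gives

$$C(\mathcal T)\le c\,\mathcal E'^{\,2}\log^2\mathcal E' .$$

If $\mathcal E'\le2+C(\mathcal T)$, we bound the logarithm by $\log(2+C(\mathcal T))$ and solve for $\mathcal E'$. If $\mathcal E'>2+C(\mathcal T)$, the bound is immediate.

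### 6.3 A Proof of (8)

The parties alternate in sending bits. This entails no loss, since a bit sent with $p=1/2$ is free. Put $K=3\mathcal E/\epsilon$, and have each party switch permanently to $p=1/2$ before its cost exceeds $K$. This alters the run with probability at most $\epsilon/3$.

At most $8K$ bits are now sent with $p<1/4$. Raise every crossover probability that is below $p_0=\epsilon/(24K)$ to $p_0$. This alters the run with probability at most $8Kp_0=\epsilon/3$.

A bit with crossover probability $p$ is emulated exactly on a Gaussian link by sending $\pm\mathcal Q^{-1}(p)$ and taking the sign of the output, where $\mathcal Q$ is the standard Gaussian tail function. For $1/4\le p\le1/2$ the amplitude is at most $2(1-2p)$, because $\varphi_1\ge1/4$ on $[0,\mathcal Q^{-1}(1/4)]$. For $p_0\le p<1/4$ its square is at most $2\log(1/p_0)$. The total energy is thus at most

$$8K+16K\log(1/p_0)=O_\epsilon(\mathcal E\log\mathcal E).$$

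Applying (4) with accuracy $\epsilon/3$ proves (8).

**Note:** The expected constraint was used only to bound the probability that a party reaches its cap. The same bounds therefore hold when the energy and the error are both averaged over a given input distribution. This is the setting of the equivalence in [3].

## 7 Achievability

### 7.1 Without Feedback

Antipodal signaling with unit energy and sign detection turns each link into a binary symmetric channel of fixed positive capacity. By Schulman's theorem [2], a noiseless protocol of $b$ bits can be run over such links, without feedback, in $O(b+1)$ uses and with error at most $1/8$. For a function, a constant number of repetitions followed by a majority vote reduces the error of the noiseless protocol from $1/3$ to $1/8$. This gives (6).

### 7.2 With Noiseless Feedback on Both Links

The task $\mathcal T_k$ is the *hidden layers game* [4], [5]. It involves an alphabet $\Sigma$ of size $2^{O(k)}$ and a very large length $l=l(k)$. Alice holds a position $i_A\in\{1,\ldots,l\}$ and a map $\psi_A:\Sigma^{i_A-1}\to\Sigma$. Bob holds a position $i_B\ne i_A$ and a map $\psi_B:\Sigma^{i_B-1}\to\Sigma$. Both must output the same string $\xi\in\Sigma^l$, and it must satisfy

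$$\xi_{i_A}=\psi_A\big(\xi^{i_A-1}\big),\qquad\xi_{i_B}=\psi_B\big(\xi^{i_B-1}\big). \tag{29}$$

Ganor, Kol, and Raz [4] prove that this task has external information complexity $O(k)$ under every input distribution. They also prove that, for large $k$, there is an input distribution under which error $1/3$ requires at least $2^k$ bits. In particular $C(\mathcal T_k)\ge2^k$. Together with (5), this gives the lower bound in (7). Together with (8), it gives the lower bound stated for the binary channel.

It remains to bound $\mathcal E_0(\mathcal T_k)$. We use a pulse-position version of the low-information protocol of [4], [5].

**The Scheme:** Time is divided into $l$ frames, and the rounds of each frame are labeled by the elements of $\Sigma$. The symbol $\xi_i$ is the label of the round in frame $i$ at which $Y_t+Z_t$ is largest. Since $\sigma=0$, both parties know $\xi_i$ when the frame ends.

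Alice is silent except in one round: in frame $i_A$ she sends a pulse of amplitude $A$ in the round labeled $\psi_A(\xi^{i_A-1})$. Bob does the same in frame $i_B$, using $\psi_B$.

**Analysis:** The two parties always output the same string. Condition (29) fails only if, in one of the two special frames, some silent round beats the round that carries the pulse. The difference between the noise terms of two rounds has variance 4, so

$$\Pr[\text{error}]\le2|\Sigma|\,\mathcal Q(A/2)\le2|\Sigma|\,e^{-A^2/8}.$$

This is at most $1/4$ for $A^2=8\log(8|\Sigma|)$. The total energy is $2A^2=O(k)$, which completes the proof of (7).

## 8 Summary and Possible Extensions

Unless both links have noiseless feedback, a Gaussian protocol of expected energy $\mathcal E$ can be replaced by $O(\mathcal E^2\log^2\mathcal E)$ noiseless bits, regardless of its length. Every lower bound on randomized communication complexity therefore yields a lower bound on energy that holds for all analog signaling schemes. Noiseless feedback on both links can reduce the energy exponentially. It lets the parties agree at no cost on a long random string, which either of them can steer without the other knowing where.

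Three questions remain. The first is whether the exponent 2 in (4) can be lowered, and in particular whether the constant-factor simulation that [3] obtains at a fixed noise level has an analogue here. Our scheme loses a factor of $\mathcal E$ in each of Steps 1–3 of the building block.

The second concerns the range of the gap in (7). The tasks $\mathcal T_k$ have very long inputs and outputs, and we have not determined how much noiseless feedback can save as a function of the input length.

The third is the extension to networks with more than two terminals, where signals from different senders can add at a receiver.
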